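\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Comeagre conjugacy classes via Sylow theory]{Comeagre conjugacy classes in locally compact groups via Sylow theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sleq}{\leqslant}
\newcommand{\sgeq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\no}{\trianglelefteq_o}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{abstract}
Answering a question of Kechris and Rosendal, Wesolek proved that the trivial group is the only locally compact second countable group with a comeagre conjugacy class. His proof rests on the theorems of Zel'manov and Wilson on compact torsion groups, and through the latter on the classification of finite simple groups. We give a short proof that uses none of these. The totally disconnected case requires only van Dantzig's theorem, Haar measure, and elementary finite group theory.
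\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of the following theorem of P.~Wesolek \cite{Wes16}, which settled a question of A.~Kechris and C.~Rosendal \cite{KR07}.

\begin{thm}[Wesolek]\label{main}
Every dense conjugacy class of a non-trivial locally compact second countable group is Haar null and meagre. In particular, no conjugacy class of such a group is comeagre.
\end{thm}

The difficulty lies with totally disconnected groups. A counterexample of this kind has finite exponent, and the proof in \cite{Wes16} applies two deep theorems to one of its compact open subgroups. The first is Wilson's structure theorem for compact torsion groups \cite{Wil83}, which depends on Hall--Higman theory \cite{HH56} and the classification of finite simple groups. The second is Zel'manov's theorem that torsion pro-$p$ groups are locally finite \cite{Z92}. Later work on conjugacy classes of profinite groups \cite{Wil22} also draws on \cite{Wil83} and on the classification.

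We dispense with both theorems by working with fixed-point-free actions. The first step is to produce such actions.

\begin{thm}\label{fpf}
Let $U$ be a profinite group of finite exponent, and let $x\in U$ have a non-null conjugacy class. Then $U$ has an open normal subgroup $V$ such that $C_{V/K}(x)=1$ for every open normal subgroup $K$ of $U$ contained in $V$.
\end{thm}

If elements with non-null classes accumulate at the identity, we may pick a new one inside $V$ and repeat. In the resulting chain of subgroups, every two steps force a further prime factor of the exponent, counted with multiplicity. This is easy to prove because an element that is fixed-point-free on a Sylow subgroup is also fixed-point-free on its centre, so only abelian groups need be considered. We thereby obtain the following result, which is implicit in \cite[\S 4]{Wes16}.

\begin{thm}\label{local}
An infinite profinite group $U$ of finite exponent has an open subgroup each of whose elements has a null conjugacy class in $U$.
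\end{thm}

The totally disconnected case of Theorem~\ref{main} follows at once. The connected case is due to K.~H.~Hofmann, see \cite[\S 5]{Wes16}. There we keep his reduction to Lie groups by the Gleason--Yamabe theorem and shorten the rest of the argument. No result of \cite{Wes16} is assumed.

\section{Preliminaries}
Topological groups are Hausdorff throughout. We abbreviate ``locally compact second countable'' to l.c.s.c.\ and ``totally disconnected'' to t.d. The notation $K\no U$ means that $K$ is an open normal subgroup of $U$, and $x^H$ denotes $\{hxh^{-1}\mid h\in H\}$. Elements act by conjugation on the subgroups and quotients they normalize, and $C_X(x)$ is the group of fixed points of $x$ in $X$.

\subsection{Locally compact groups}
``Null'' refers to Haar measure $\mu$, which on a compact group has total mass one. Conjugation preserves null sets, Haar measure restricts to Haar measure on open subgroups, and the preimage of a null set under a quotient homomorphism of l.c.s.c.\ groups is null. We use two classical structure theorems.

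\begin{thm}[van Dantzig, see {\cite[II.7.7]{HR79}}]\label{vD}
Every t.d.\ locally compact group has an open profinite subgroup.
\end{thm}

\begin{thm}[Gleason, Yamabe, see \cite{MZ55}]\label{GY}
Every identity neighbourhood in a connected locally compact group $G$ contains a compact normal subgroup $K$ such that $G/K$ is a real Lie group.
\end{thm}

\subsection{Finite groups}
Besides Sylow's theorems, we need three textbook facts.

\begin{fact}[{see \cite[Chapters 3, 5 and 8]{KS04}}]\label{facts}
Let $p$ be a prime.
\begin{enumerate}
\item If $N$ is a normal subgroup of a finite group $H$ and $P$ is a Sylow $p$-subgroup of $N$, then $N_H(P)$ meets every coset of $N$ (the Frattini argument).
\item If $A$ is maximal among the abelian normal subgroups of a finite $p$-group $S$, then $C_S(A)=A$.
\item If $w$ is an automorphism of order prime to $p$ of a finite $p$-group $P$, and $R\trianglelefteq P$ is $w$-invariant, then $C_P(w)$ maps onto $C_{P/R}(w)$.
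\end{enumerate}
\end{fact}

\section{Non-null conjugacy classes}
In this section we prove Theorem~\ref{fpf}. We start with the measure computation of \cite[\S 3]{Wes16}.

\begin{lem}\label{measure}
Let $U$ be profinite and let $x\in U$ satisfy $\mu(x^U)>0$. There are an integer $M$ and $N\no U$ such that, for all $K\no U$ with $K\sleq N$,
\[
|C_{U/K}(x)|\sleq M\quad\text{and}\quad xN\subseteq x^UK.
\]
Moreover, $x$ has finite order.
\end{lem}
\begin{proof}
For $K\no U$, the set $x^UK$ is the preimage of the class of $xK$ in $U/K$, so
\[
\frac{1}{|C_{U/K}(x)|}=\mu(x^UK)\sgeq\mu(x^U).
\]
Hence $|C_{U/K}(x)|$ attains a maximum $M$, say at $K=N$. If $K\sleq N$, then $x^UK\subseteq x^UN$ and $\mu(x^UK)\sgeq\mu(x^UN)$. Both sets are unions of cosets of $K$, so they are equal. Finally, $xK$ lies in $C_{U/K}(x)$, so $x^{M!}\in K$ for every $K$, and $x^{M!}=1$.
\end{proof}

The next lemma extends an observation made by F.~Ladisch \cite[Corollary 3.5]{Lad08} for elements with $x^H=x[H,H]$.

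\begin{lem}\label{sylow}
Let $H$ be finite, $N\trianglelefteq H$, and $x\in H$ with $xN\subseteq x^H$. For each prime $p$, the element $x$ normalizes exactly one Sylow $p$-subgroup of $N$. This subgroup contains every $p$-element of $C_N(x)$.
\end{lem}
\begin{proof}
Count the pairs $(y,P)$ in which $P$ is a Sylow $p$-subgroup of $N$ and $y\in xN$ normalizes $P$. There are $|N:N_N(P)|$ choices of $P$, and by Fact~\ref{facts}(1) each occurs in $|N_N(P)|$ pairs. So there are $|N|$ pairs. The $|N|$ elements of $xN$ are conjugate in $H$ and therefore occur equally often. Hence each occurs once.

By uniqueness, $C_N(x)$ normalizes the Sylow subgroup $P$ paired with $x$, and a $p$-element of $N$ that normalizes $P$ lies in $P$.
\end{proof}

We also need a standard estimate. Much stronger results on $p$-groups with a small centralizer are due to A.~Shalev \cite{Sha93}; they are applied to open conjugacy classes in \cite[Lemma 2.4]{Wil22}.

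\begin{lem}\label{pgroup}
Let $S$ be a finite $p$-group of exponent at most $n$. If $|C_S(s)|\sleq M$ for some $s\in S$, then $|S|\sleq (M^{n^2})!$.
\end{lem}
\begin{proof}
Let $e=p^a$ be the exponent of $S$, and let $A$ be a maximal abelian normal subgroup, written additively. The endomorphism $\theta:=s-1$ of $A$ has kernel of order at most $M$. Since $(X-1)^e\equiv X^e-1 \pmod p$, we have $\theta^eA\subseteq pA$, and so $\theta^{ea}=0$. Thus $|A|\sleq M^{ea}\sleq M^{n^2}$. By Fact~\ref{facts}(2), $|S|\sleq |A|\,|\Aut(A)|\sleq |A|!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fpf}]
Let $n$ be the exponent of $U$ and take $M$ and $N$ from Lemma~\ref{measure}. Below, $K$ ranges over the open normal subgroups of $U$ contained in $N$.

Fix a prime $p$ dividing $n$. Write $x=sw$, where $s$ and $w$ are powers of $x$, the order of $s$ is a power of $p$, and the order of $w$ is prime to $p$. By Lemma~\ref{sylow}, $N/K$ has a unique $x$-invariant Sylow $p$-subgroup $P_K$. Put
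\[
D_K:=C_{P_K}(w).
\]
As $s$ normalizes $D_K$, the product $S:=D_K\langle sK\rangle$ is a $p$-group. It is centralized by $w$, so $C_S(s)\sleq C_{U/K}(x)$. Lemma~\ref{pgroup} now bounds $|D_K|$ independently of $K$. Let $W_p$ be a value of $K$ at which $|D_K|$ is largest.

Suppose $K\sleq W_p$. The projection $U/K\to U/W_p$ maps $P_K$ onto $P_{W_p}$, by uniqueness. It therefore maps $D_K$ onto $D_{W_p}$, by Fact~\ref{facts}(3), and the choice of $W_p$ forces it to be injective on $D_K$. Now a $p$-element of $C_{W_p/K}(x)$ lies in $P_K$ by Lemma~\ref{sylow} and is fixed by $w$, so it lies in $D_K$. It also lies in the kernel of the projection, and hence it is trivial.

Put $V:=N\cap\bigcap_{p\mid n}W_p$. For $K\sleq V$, the group $C_{V/K}(x)$ has no element of prime order, so it is trivial.
\end{proof}

\begin{rmk}
Theorem~\ref{fpf} fails without the hypothesis on the exponent. Let $U=\mathbb{Z}_2\rtimes\langle x\rangle$, where the involution $x$ inverts the $2$-adic integers. The class of $x$ is open. However, every $U/K$ is a $2$-group, so $x$ has a non-trivial fixed point in each non-trivial normal subgroup of $U/K$.
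\end{rmk}

\section{Dense conjugacy classes}
A \emph{fixed-point-free chain of length $k$} in a finite group $H$ is a sequence
\[
V_0\sgeq V_1\sgeq\dots\sgeq V_k\neq 1
\]
of normal subgroups of $H$ for which there are $x_i\in V_{i-1}$ with $C_{V_i}(x_i)=1$ for $1\sleq i\sleq k$. Such chains pass to certain subgroups and quotients.

\begin{lem}\label{inherit}
Let $V_0\sgeq\dots\sgeq V_k$ be a fixed-point-free chain in a finite group $H$.
\begin{enumerate}
\item If $P$ is a non-trivial Sylow subgroup of $V_k$, then the groups $V_i\cap N_H(P)$ form a fixed-point-free chain of length $k$ in $N_H(P)$.
\item If $k\sgeq 1$ and $A\sleq V_k$ is a non-trivial normal $p$-subgroup of $H$, then the images of $V_0,\dots,V_{k-1}$ in $H/C_H(A)$ form a fixed-point-free chain of length $k-1$ whose last term is not a $p$-group.
\end{enumerate}
\end{lem}
\begin{proof}
For $V\trianglelefteq H$ and $x\in H$, the set $x^V$ is a subset of $xV$ of size $|V:C_V(x)|$. Thus
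\[
C_V(x)=1\iff x^V=xV.
\]
The condition on the right is preserved by homomorphisms, and also by replacing $x$ with any element of $xV$.

(1) By Fact~\ref{facts}(1), we may replace each $x_i$ with an element of $x_iV_k\cap N_H(P)$. The new element still lies in $V_{i-1}$ and has trivial centralizer in $V_i$. The last term of the new chain contains $P$, so it is non-trivial.

(2) The images of $x_1,\dots,x_{k-1}$ satisfy the required conditions. The image of $V_{k-1}$ contains the automorphism of $A$ induced by $x_k$. This automorphism has no non-trivial fixed point in the $p$-group $A\neq 1$, so its order is divisible by a prime other than $p$.
\end{proof}

The next lemma takes the place of the structure theory. The repeated passage to Sylow normalizers is a familiar device in the study of compact torsion groups \cite{Her79,Wil83}, and the final computation is the easy, abelian, case of the argument of Hall and Higman \cite{HH56}.

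\begin{lem}\label{exponent}
A finite group $H$ with a fixed-point-free chain of length $2m$ has exponent at least $2^m$.
\end{lem}
\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Let $m\sgeq 1$, and choose a prime $p$ and a non-trivial Sylow $p$-subgroup $P$ of the last term of the chain. By Lemma~\ref{inherit}(1), we may replace $H$ with $N_H(P)$. Then
\[
A:=\{a\in Z(P)\mid a^p=1\}
\]
is normal in $H$. Regard $A$ as a non-zero $\F_p$-vector space and $\ol{H}:=H/C_H(A)$ as a subgroup of $GL(A)$.

By Lemma~\ref{inherit}(2), $\ol{H}$ has a fixed-point-free chain of length $2m-1$ whose last term has a non-trivial Sylow $q$-subgroup $Q$ for some $q\neq p$. Put
\[
L:=N_{\ol{H}}(Q)\quad\text{and}\quad B:=Z(Q).
\]
Applying (1) and then (2) of Lemma~\ref{inherit} once more, we find a fixed-point-free chain of length $2m-2$ in $L/C_L(B)$. The exponent of $L/C_L(B)$ is thus at least $2^{m-1}$, and it divides the exponent of $H$. It suffices to show that the two exponents differ.

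Let $e>1$ be the largest power of $p$ dividing the exponent of $H$. Take a $p$-element $y\in L$ and lift it to a $p$-element $h\in H$. For $a\in A$, both $ah$ and $h$ lie in the $p$-group $A\langle h\rangle$, so
\[
1=(ah)^eh^{-e}=a\,(hah^{-1})\cdots(h^{e-1}ah^{1-e}).
\]
In terms of linear maps on $A$, this reads
\begin{equation}\label{norm}
1+y+\dots+y^{e-1}=0.
\end{equation}

Extend scalars to the algebraic closure of $\F_p$. As $B$ is abelian of order prime to $p$, the resulting space is the direct sum of non-zero simultaneous eigenspaces $A_\lambda$ for distinct characters $\lambda$ of $B$. Since $y$ normalizes $B$, it permutes the $A_\lambda$, in orbits of length dividing $e$. If some $A_\lambda$ had an orbit of length $e$, then for $0\neq v\in A_\lambda$ the vectors $v,yv,\dots,y^{e-1}v$ would lie in distinct summands, contrary to \eqref{norm}. Hence $y^{e/p}$ preserves every $A_\lambda$. Since $B$ acts on each $A_\lambda$ by scalars, $y^{e/p}\in C_L(B)$.

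Every $p$-element of $L/C_L(B)$ is the image of such a $y$. So $e$ does not divide the exponent of $L/C_L(B)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose every open subgroup of $U$ contains an element whose class in $U$ is non-null. Put $V_0:=U$. Given $V_{i-1}\no U$, choose $x_i\in V_{i-1}$ with a non-null class, and let $V_i$ be the intersection of $V_{i-1}$ with the subgroup that Theorem~\ref{fpf} provides for $x_i$.

Take $m$ with $2^m$ larger than the exponent of $U$. Since $U$ is infinite, some $K\no U$ is properly contained in $V_{2m}$. Then $V_0/K\sgeq\dots\sgeq V_{2m}/K$ is a fixed-point-free chain in $U/K$, which contradicts Lemma~\ref{exponent}.
\end{proof}

\begin{cor}\label{td}
A t.d.l.c.s.c.\ group $G$ with a dense non-null conjugacy class $C$ is trivial.
\end{cor}
\begin{proof}
By Theorem~\ref{vD}, $G$ has an open profinite subgroup $U$, necessarily of countable index. For any $x\in C\cap U$, the class $C=x^G$ is a countable union of conjugates of $x^U$, so $x^U$ is non-null. By density, every open subgroup of $U$ contains such an $x$.

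Lemma~\ref{measure} shows that the elements of $C$ have finite order, say $n$. The closed set $\{g\in G\mid g^n=1\}$ contains $C$ and so equals $G$. Theorem~\ref{local} now forces $U$ to be finite. Hence $G$ is discrete, so $C=G$. In particular $C$ is the class of the identity, and $G=1$.
\end{proof}

\section{The absence of comeagre conjugacy classes}
It remains to treat connected groups. As in Hofmann's proof \cite[\S 5]{Wes16}, we pass to a Lie quotient and consider characteristic polynomials in the adjoint representation. Engel's theorem then finishes the argument.

\begin{thm}[Hofmann]\label{connected}
A connected locally compact group $G$ with a dense conjugacy class is trivial.
\end{thm}
\begin{proof}
Having a dense class passes to quotients, so by Theorem~\ref{GY} we may assume that $G$ is a connected Lie group. The characteristic polynomial of $\Ad(g)$ is a continuous class function of $g$ and is therefore constant. Comparing with $g=1$, we see that every $\Ad(g)$ is unipotent.

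Let $X$ be in the Lie algebra and let $\lambda\in\mathbb{C}$ be an eigenvalue of $\ad X$. Then $e^{t\lambda}$ is an eigenvalue of $\Ad(\exp tX)$ for every real $t$, whence $\lambda=0$. So every $\ad X$ is nilpotent. By Engel's theorem the Lie algebra is nilpotent, and hence so is $G$.

Suppose $G\neq 1$. The last proper term $Z$ of the upper central series of $G$ is closed, and $G/Z$ is a non-trivial abelian Hausdorff group. Its conjugacy classes are points, so none of them is dense. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be a dense conjugacy class of a non-trivial l.c.s.c.\ group $G$, and let $G^\circ$ be the identity component. By Theorem~\ref{connected}, the t.d.l.c.s.c.\ group $G/G^\circ$ is non-trivial. The image of $C$ in $G/G^\circ$ is a dense class, so it is null by Corollary~\ref{td}. Hence $C$ is null.

Being a continuous image of $G$, the class $C$ is a countable union of compact sets. These sets are closed and null, and so nowhere dense. Thus $C$ is meagre. Finally, a comeagre class would be both dense and non-meagre by the Baire category theorem, so there is none.
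\end{proof}

\end{document}
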